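\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{The Morin Problem in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the large irreducible families of pairwise incident linear spaces of any dimension. More precisely, we find the exact range of dimensions in which every such family comes from a fixed linear space or from one of Morin's three families of planes, with the spinor tenfold as the only exception.
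\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is about Morin's problem, which asks for the algebraic families of linear spaces in which any two members meet. Morin solved it for planes in 1930. We extend his list to linear spaces of every dimension, and we determine exactly how large a family must be for the extended list to be complete. The statements need some notation.

Let $V$ be a complex vector space of dimension $n$, let $G(k,V)=G(k,n)$ be the Grassmannian of its $k$-dimensional subspaces, and put $m=n-k$. A \emph{family} is an irreducible closed subvariety $X\subset G(k,V)$. Its codimension is $km-\dim X$.

\begin{definition}
The \emph{diameter} of a family $X\subset G(k,V)$ is
$$\delta(X)=\max\{k-\dim(\Lambda\cap\Lambda')\mid \Lambda,\Lambda'\in X\}.$$
For $1\le t\le k$, the family is \emph{$t$-incident} if $\delta(X)\le k-t$, that is, if any two members meet in dimension at least $t$.
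\end{definition}

\begin{problem}\label{problem}
What are the $t$-incident families in $G(k,n)$?
\end{problem}

Passing to annihilators preserves the diameter, so it is enough to treat the case $n\ge 2k$.

There are three classical $1$-incident families of planes in $\PP^5$: a ruling of a smooth quadric, the tangent planes to a Veronese surface, and the planes of the conics on a Veronese surface. They have dimensions $3$, $2$ and $2$. We call them the \emph{Morin families}.

\begin{theorem}[Morin \cite{Mo30}; see also \cite{OG12}]\label{morin}
Let $X\subset G(3,6)$ be a $1$-incident family. Then $X$ lies in a Morin family, or the projective planes of $X$ have a common point, or they all meet a fixed plane in at least a line, or they all lie in a fixed $\PP^4$.
\end{theorem}

Each case has an analogue in every Grassmannian. For a family $Y\subset G(h,V)$, put
$$\Sigma_j(Y)=\{\Lambda\in G(k,V)\mid \dim(\Lambda\cap H)\ge j\text{ for some }H\in Y\}.$$
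Two members of $Y$ span a space of dimension at most $h+\delta(Y)$. So if $h+\delta(Y)\le 2j-t$, any two members of $\Sigma_j(Y)$ meet in dimension at least $t$.

\begin{definition}\label{types}
Fix $t$. A family of \emph{Schubert type} is a Schubert variety $\Sigma_j(\{F\})$, where $t\le j\le k$ and $\dim F=2j-t$.

A family of \emph{Morin type} is a variety $\Sigma_j(Y)$ obtained as follows. Let $t+2\le j\le k$, and let $F\subset E\subset V$ be subspaces with $\dim F=2j-t-5$ and $\dim E/F=6$. Then $Y$ consists of the preimages in $E$ of the members of a Morin family in $G(3,E/F)$.
\end{definition}

Our main result is proved in \S\ref{sec:main}.

\begin{theorem}\label{main}
Let $n\ge 2k$, and let $X\subset G(k,n)$ be a $t$-incident family.
\begin{enumerate}
\item If $k\le t+1$, or if $\codim X\le (t+2)m-4$, then $X$ lies in a family of Schubert type.
\item If $k\le t+2$, or if $\codim X\le (t+3)m-5$, then $X$ lies in a family of Schubert type or of Morin type. The only exception occurs when $(k,n,t)=(5,10,1)$ and $X$ is a ruling of a smooth quadric in $\PP^9$.
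\end{enumerate}
The bound in $(1)$ is sharp whenever $k\ge t+2$, and the bound in $(2)$ is sharp whenever $k\ge t+3$.
\end{theorem}

\begin{example}
Let $X$ be a family of pairwise incident solids in $\PP^{n-1}$, where $n\ge 8$, and assume $\dim X\ge 5$. Theorem \ref{main} leaves ten possibilities. In the first four, the solids pass through a fixed point, or meet a fixed plane in at least a line, or meet a fixed $\PP^4$ in at least a plane, or lie in a fixed $\PP^6$. In the next three, every solid contains a plane of a fixed Morin family. In the last three, every solid lies in the join of a fixed line with a plane of a fixed Morin family. There are families of dimension $4$ of none of these kinds.
\end{example}

Theorem \ref{main} follows from a structure theorem that needs no assumption on the dimension of $X$.

\begin{definition}\label{def:primitive}
A family $Y$ is \emph{primitive} if a general member $H$ is both the span of the spaces $H\cap H'$ and the intersection of the spaces $H+H'$, where $H'$ runs over the general members of $Y$.
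\end{definition}

\begin{theorem}\label{structure}
Every $t$-incident family lies in $\Sigma_j(Y)$ for some $j$ and some primitive family $Y\subset G(h,V)$ with $h+\delta(Y)\le 2j-t$. A primitive family $Y$ is either a point, or has diameter $\delta\ge 2$ and satisfies one of the following:
\begin{enumerate}
\item $\dim Y\le\binom{\delta}{2}+1$;
\item $\delta$ is even, and there are subspaces $F\subset E\subset V$ with $\dim E/F=2\delta+2$ such that $F\subset H\subset E$ for all $H\in Y$, and the spaces $\PP(H/F)$ belong to one ruling of a smooth quadric in $\PP(E/F)$.
\end{enumerate}
In particular $\dim Y\le\binom{\delta+1}{2}$.
\end{theorem}

Theorem \ref{main} solves Problem \ref{problem} completely when $k-t\le 2$. For $k-t\ge 3$ we do not list the families outside the stated range. Theorem \ref{structure} only reduces them to primitive families.

Morin's theorem enters O'Grady's study of EPW sextics \cite{OG12}, and finite families of incident planes are treated in \cite{OG13,DGKKW}. Morin returned to linear spaces of higher dimension in \cite{Mo41}, from the point of view of the space that they span. We know of no earlier classification by the dimension of the family for $k\ge 4$.

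Over finite fields, the largest $t$-intersecting sets of subspaces were studied by Frankl and Wilson \cite{FW}, and a theorem of Hilton--Milner type is proved in \cite{BBC}. De Boeck \cite{DB} classified the largest sets of pairwise incident planes. D'haeseleer, Longobardi, Riet and Storme \cite{DLRS} did the same for subspaces that pairwise meet in codimension at most two.

The graphs of a linear space of matrices of rank at most $r$ fill out a family of diameter at most $r$. Large spaces of this kind were studied in \cite{Fl,AL80,dSP}. Definition \ref{def:primitive} is a nonlinear version of the notion of a primitive space of matrices, which is due to Atkinson and Lloyd \cite{AL81} and was developed in \cite{At,EH}. We borrow from that theory the plan of reducing to the primitive case.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects standard facts and a lemma on spaces of linear maps. Section \ref{sec:primitive} reduces every family to a primitive one, and reduces primitive families to the Grassmannians $G(c,2c)$. Section \ref{sec:large} bounds their dimension and completes the proof of Theorem \ref{structure}. Section \ref{sec:main} proves Theorem \ref{main}.

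\section{Preliminaries}\label{sec:prelim}
Here we fix conventions and record the tools used later.

\subsection{Grassmannians and projective varieties}
The tangent space to $G(k,V)$ at $\Lambda$ is $\Hom(\Lambda,V/\Lambda)$. If an arc $\Lambda_s$ through $\Lambda$ has tangent vector $A$, and $p(s)\in\Lambda_s$, then $Ap(0)$ is the class of $p'(0)$ modulo $\Lambda$.

Let $\dim H=h$, let $j\le\min(h,k)$, and assume $m-h+j\ge 0$. Then
\begin{equation}\label{schubert}
\codim\{\Lambda\in G(k,V)\mid \dim(\Lambda\cap H)\ge j\}=j(m-h+j).
\end{equation}
For subspaces $B,C\subset V$ of any dimensions, put
$$D(B,C)=\dim B+\dim C-2\dim(B\cap C).$$
This is a metric, and it is preserved by passing to annihilators.

We use the following classical facts about an irreducible nondegenerate variety $S\subset\PP^N$ of positive dimension. For the first three, see \cite[Lecture 18]{Ha}.
\begin{itemize}
\item[(F1)] A general hyperplane section of $S$ spans the hyperplane, and it is irreducible if $\dim S\ge 2$. Hence a general linear space of complementary dimension is spanned by its intersection with $S$.
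\item[(F2)] $\deg S\ge\codim S+1$.
\item[(F3)] If $\codim S\ge 2$, projection from a general point preserves the dimension and the degree of $S$.
\item[(F4)] If $S$ is a surface in $\PP^3$ with two lines through its general point, then $S$ is a quadric.
\end{itemize}
A smooth quadric in $\PP^{2c-1}$ has two rulings, each of dimension $\binom c2$. Two members $\Lambda,\Lambda'$ of the same ruling satisfy $\dim(\Lambda\cap\Lambda')\equiv c\pmod 2$ \cite[Lecture 22]{Ha}.

\subsection{Spaces of linear maps}
Let $\Lambda$ and $Q$ be vector spaces with $\dim\Lambda=c$, and let $T\subset\Hom(\Lambda,Q)$ be a linear subspace. For $z\in\Lambda$ we write $Tz=\{Az\mid A\in T\}$, and we write $T\Lambda$ for the span of all the $Tz$. For a subspace $W\subset\Lambda$, let $T_W$ be the space of maps in $T$ that vanish on $W$.

Choose a general basis $z_1,\dots,z_c$ of $\Lambda$, and let $W_i$ be the span of $z_1,\dots,z_i$. The \emph{Cartan characters} of $T$ are
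$$f_i=\dim T_{W_i}z_{i+1}\quad(0\le i<c),\qquad f_i=0\quad(i\ge c).$$

\begin{lemma}\label{characters}
The sequence $f_i$ is nonincreasing, and $f_0+\dots+f_{i-1}$ is the dimension of the image of $T$ in $\Hom(W_i,Q)$. In particular $\dim T=\sum f_i$. If $i<c$ and $f_i=f_{i+1}$, then $T_{W_i}z=T_{W_i}\Lambda$ for general $z\in\Lambda$.
\end{lemma}

\begin{proof}
The first two sentences follow from $T_{W_{i+1}}\subset T_{W_i}$ and $f_i=\dim T_{W_i}-\dim T_{W_{i+1}}$.

Assume $f_i=f_{i+1}$, and put $T'=T_{W_i}$. Then $T'_{\langle z\rangle}w=T'w$ for a general pair $(z,w)$. The pair $(z,z+w)$ is also general, so
$$T'(z+w)=T'_{\langle z\rangle}(z+w)=T'_{\langle z\rangle}w=T'w.$$
Since $(z+w,w)$ is a general pair, $T'w$ does not depend on the general vector $w$. It therefore equals $T'\Lambda$.
\end{proof}

\section{Primitive families}\label{sec:primitive}
We now show that every family lies close to a primitive one, and we establish the basic properties of primitive families.

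Let $X\subset G(k,V)$ be a family of diameter $\delta$. The pairs with $\dim(\Lambda\cap\Lambda')=k-\delta$ form a dense open set $U\subset X\times X$. For general $\Lambda$, the set $U_\Lambda=\{\Lambda'\mid(\Lambda,\Lambda')\in U\}$ is dense and open in $X$. Define
$$\Lambda^-=\sum_{\Lambda'\in U_\Lambda}\Lambda\cap\Lambda',\qquad \Lambda^+=\bigcap_{\Lambda'\in U_\Lambda}(\Lambda+\Lambda').$$
Intersections and sums vary continuously on $U$. So these two spaces do not change if $U_\Lambda$ is replaced by a dense subset. The family $X$ is primitive exactly when $\Lambda^-=\Lambda=\Lambda^+$ for general $\Lambda$. Passing to annihilators exchanges the two operations and preserves primitivity.

The assignment $\Lambda\mapsto\Lambda^-$ is a rational map. Indeed, choose $\Lambda_0$ with $U_{\Lambda_0}\neq\emptyset$ and $\dim\Lambda_0^-$ maximal, and write $\Lambda_0^-$ as a finite sum $\sum\Lambda_0\cap\Lambda_i$ with $\Lambda_i\in U_{\Lambda_0}$. Then $\Lambda^-=\sum\Lambda\cap\Lambda_i$ near $\Lambda_0$, by semicontinuity. Dually, $\Lambda\mapsto\Lambda^+$ is a rational map. Let $X^-$ and $X^+$ be the closures of the two images.

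\begin{proposition}\label{core}
For every family $X$ there is a primitive family $Y$ such that each $\Lambda\in X$ satisfies
$$D(\Lambda,H)\le\delta(X)-\delta(Y)$$
for some $H\in Y$.
\end{proposition}

\begin{proof}
For a general pair in $X$ we have
$$\Lambda\cap\Lambda'\subset\Lambda^-\cap\Lambda'^-\subset\Lambda\cap\Lambda'.$$
Hence $\delta(X^-)=\delta(X)-D(\Lambda,\Lambda^-)$. By duality, $\delta(X^+)=\delta(X)-D(\Lambda,\Lambda^+)$. Lying within a given distance of some member of $X^\pm$ is a closed condition. So every member of $X$ lies within distance $\delta(X)-\delta(X^\pm)$ of a member of $X^\pm$.

If $X$ is primitive, take $Y=X$. Otherwise one of $X^-$ and $X^+$ has smaller diameter than $X$, and we conclude by induction and the triangle inequality.
\end{proof}

\begin{corollary}\label{contain}
Let $X\subset G(k,V)$ be $t$-incident. There are a primitive family $Y\subset G(h,V)$ and an integer $j$ such that $X\subset\Sigma_j(Y)$ and, with $s=t+\delta(Y)$,
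$$s\le j\le k,\qquad 2j-s-1\le h\le 2j-s.$$
\end{corollary}

\begin{proof}
Take $Y$ from Proposition \ref{core}. Each $\Lambda\in X$ has an $H\in Y$ with
$$k+h-2\dim(\Lambda\cap H)\le k-s.$$
So $X\subset\Sigma_j(Y)$ for $j=\lceil (h+s)/2\rceil$. In particular $j\le k$ and $j\le h$. The second inequality gives $h\ge s$, and hence $j\ge s$.
\end{proof}

The counting argument in the next lemma is classical for spaces that meet in a point; compare \cite{Mo41} and \cite{KV}.

\begin{lemma}\label{span}
Let $X\subset G(k,V)$ be primitive of diameter $\delta\ge 1$. Let $E$ be the span of all its members, and let $F$ be their intersection. Then
$$\delta+1\le\dim E-k\le\binom{\delta+1}{2},\qquad \delta+1\le k-\dim F\le\binom{\delta+1}{2}.$$
\end{lemma}

\begin{proof}
By duality it is enough to treat $E$. If $\dim E=k+\delta$, then $\Lambda^+=E\ne\Lambda$. This proves the lower bound.

Let $\Lambda,\Lambda_1,\Lambda_2,\dots$ be general members. Put $E_i=\Lambda_1+\dots+\Lambda_i$ and $r_i=\dim(\Lambda\cap E_i)$, so that $r_1=k-\delta$. If $r_i=r_{i+1}$, then $\Lambda\cap\Lambda_{i+1}\subset\Lambda\cap E_i$ for general $\Lambda_{i+1}$. In that case $\Lambda=\Lambda^-\subset E_i$. Thus $r_i$ increases strictly until it reaches $k$. It follows that $E=E_{\delta+1}$, and that
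$$\dim E_{i+1}-\dim E_i=k-r_i\le\delta+1-i\qquad(1\le i\le\delta).$$
Summing over $i$ gives the upper bound.
\end{proof}

\begin{corollary}\label{small}
No primitive family has diameter $1$. If $X$ is primitive of diameter $2$, then $\dim E/F=6$, and the spaces $\Lambda/F$ belong to a Morin family in $G(3,E/F)$.
\end{corollary}

\begin{proof}
For $\delta=1$ the inequalities of Lemma \ref{span} are contradictory. For $\delta=2$ they give $\dim E/\Lambda=\dim\Lambda/F=3$. So we may assume that $X\subset G(3,6)$ and that the planes span $\PP^5$ and have no common point.

Suppose that every member meets a fixed $3$-dimensional space $P$ in dimension at least $2$. Then the one-dimensional space $\Lambda\cap\Lambda'$ lies in $P$ for a general pair. Hence $\Lambda=\Lambda^-\subset P$, which is absurd. Theorem \ref{morin} now gives the result.
\end{proof}

Next we look at the tangent spaces of a family.

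\begin{lemma}\label{tangent}
Let $\Lambda$ be a general member of a family $X$, and let $T\subset\Hom(\Lambda,V/\Lambda)$ be the tangent space to $X$ at $\Lambda$. Then
$$A(\Lambda\cap\Lambda')\subset(\Lambda+\Lambda')/\Lambda\qquad\text{for all }A\in T\text{ and }\Lambda'\in U_\Lambda.$$
If $X$ is primitive, then $T$ contains no map of rank one.
\end{lemma}

\begin{proof}
Take an arc $\Lambda_s$ in $X$ with tangent vector $A$. The spaces $\Lambda_s\cap\Lambda'$ have constant dimension near $s=0$. So any $p\in\Lambda\cap\Lambda'$ extends to an arc $p(s)\in\Lambda_s\cap\Lambda'$. Since $p'(0)\in\Lambda'$, the first claim follows.

Now let $X$ be primitive, and suppose that $A$ has rank one. Since $\Lambda^-=\Lambda$, we have $\Lambda\cap\Lambda'\not\subset\ker A$ for general $\Lambda'$. By the first claim, the image of $A$ lies in $\Lambda^+/\Lambda=0$. This is a contradiction.
\end{proof}

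We write $S(X)\subset\PP(V)$ for the union of the spaces $\PP(\Lambda)$ with $\Lambda\in X$. It is closed and irreducible.

\begin{lemma}\label{slice}
Let $X\subset G(k,V)$ be primitive of diameter $\delta\ge1$.
\begin{enumerate}
\item Assume $k\ge\delta+2$, and let $V'\subset V$ be a general hyperplane. Let $X'\subset G(k-1,V')$ be the closure of the image of $\Lambda\mapsto\Lambda\cap V'$. Then $X'$ is primitive, with the same dimension and diameter as $X$. Moreover $S(X')=S(X)\cap\PP(V')$.
\item Assume $n-k\ge\delta+2$. Then projection from a general point of $\PP(V)$ takes $X$ to a primitive family in $G(k,n-1)$ with the same dimension and diameter.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) follows from part (1) by duality. For (1), fix a general pair $(\Lambda,V')$. Let $B\subset U_\Lambda$ be the set of $\Lambda'$ with $\Lambda\cap\Lambda'\subset V'$. Since $V'$ is general, $B$ is empty or has codimension $k-\delta\ge2$.

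For $\Lambda'\in U_\Lambda\setminus B$, the spaces $\Lambda\cap V'$ and $\Lambda'\cap V'$ meet in dimension $k-1-\delta$. Their sum is $(\Lambda+\Lambda')\cap V'$, by a dimension count. Thus $\delta(X')=\delta$ and $(\Lambda\cap V')^+=\Lambda\cap V'$.

Let $I\to U_\Lambda$ be the projective bundle with fibers $\PP(\Lambda\cap\Lambda')$, and let $\Phi\subset\PP(\Lambda)$ be the closure of the union of these fibers. The variety $\Phi$ is irreducible and has positive dimension. It is nondegenerate because $\Lambda^-=\Lambda$. The preimage of $\PP(V')$ in $I$ is a divisor $I'$, whose image is dense in $\Phi\cap\PP(V')$. The part of $I$ over $B$ has codimension at least $2$, so it contains no component of $I'$. By (F1), the spaces $\Lambda\cap\Lambda'\cap V'$ with $\Lambda'\in U_\Lambda\setminus B$ therefore span $\Lambda\cap V'$. Hence $X'$ is primitive.

The members of $X$ contained in $V'$ also have codimension at least $2$. The same argument, applied to the bundle over $X$ with fibers $\PP(\Lambda)$, gives $S(X')=S(X)\cap\PP(V')$.

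Finally, the differential of $\Lambda\mapsto\Lambda\cap V'$ sends $A$ to its restriction to $\Lambda\cap V'$. It is injective on $T$, because $T$ contains no map of rank one. So $\dim X'=\dim X$.
\end{proof}

\section{Primitive families of large dimension}\label{sec:large}
The goal of this section is Theorem \ref{structure}. We start with two examples.

\begin{example}\label{spinor}
Let $c\ge3$ be odd, and let $X\subset G(c,2c)$ be a ruling of a smooth quadric. Two general members meet in dimension one, so $\Lambda^-\ne0$ and $\Lambda^+\ne V$. The stabilizer of $\Lambda$ in $SO(2c)$ preserves $\Lambda^\pm$, and it acts irreducibly on $\Lambda$ and on $V/\Lambda$. Hence $X$ is primitive. It has diameter $\delta=c-1$ and dimension $\binom{\delta+1}{2}$.
\end{example}

\begin{example}\label{tensor}
Let $b\ge1$. Consider the spaces $\Lambda=B\otimes C\subset\CC^{2b+1}\otimes\CC^3$, where $\dim B=b+1$ and $\dim C=2$. For a general pair, $\Lambda\cap\Lambda'=(B\cap B')\otimes(C\cap C')$ has dimension one, and these intersections span $\Lambda$. The annihilator of $\Lambda+\Lambda'$ contains $B^\perp\otimes C'^\perp$ and $B'^\perp\otimes C^\perp$. As $\Lambda'$ varies, these spaces span $\Lambda^\perp$. So the family is primitive, of diameter $\delta=2b+1$ and of dimension
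$$b(b+1)+2=\frac{\delta^2+7}{4}.$$
Since $\delta$ is odd, the bound in Theorem \ref{structure}(1) has the right order of growth. For $b=1$ it is attained. In that case Lemma \ref{slice}(2) gives a primitive family in $G(4,8)$ of diameter $3$ and dimension $4$.
\end{example}

The main step is the case $n=2k=2\delta+2$. The last part of the proof follows B.~Segre's argument on varieties with many lines \cite{Se}; see also \cite{Ro}.

\begin{proposition}\label{square}
Let $c\ge3$, and let $X\subset G(c,2c)$ be primitive of diameter $c-1$. If
$$\dim X>\binom{c-1}{2}+1,$$
then $c$ is odd and $S(X)$ is a smooth quadric hypersurface.
\end{proposition}

\begin{proof}
For $(\Lambda,\Lambda')\in U$, the intersection $\Lambda\cap\Lambda'$ is a point $p(\Lambda,\Lambda')$ of $\PP(V)$. Fix a general $\Lambda$, with tangent space $T\neq0$, and let $\Phi_\Lambda\subset\PP(\Lambda)$ be the closure of the set of points $p(\Lambda,\Lambda')$. This variety is irreducible, and it is nondegenerate because $\Lambda^-=\Lambda$. Put
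$$d=\dim\Phi_\Lambda,\qquad a=c-1-d,\qquad e=\dim Tq\quad\text{for general }q\in\Phi_\Lambda.$$
Let $f_0,f_1,\dots$ be the Cartan characters of $T$.

\medskip
\noindent\emph{Step 1. We have $1\le e\le d$, and for every dense open set $\Phi^\circ\subset\Phi_\Lambda$,}
\begin{equation}\label{nocommon}
\bigcap_{q\in\Phi^\circ}Tq=0.
\end{equation}

Since $T\ne0$ and $\Phi_\Lambda$ spans $\PP(\Lambda)$, we have $e\ge1$. Fix a general $\Lambda'$, and put $q=p(\Lambda,\Lambda')$. The map $p(\,\cdot\,,\Lambda')$ takes values in $\Phi_{\Lambda'}$, which also has dimension $d$. So its differential at $\Lambda$ has rank at most $d$. Reduced modulo $\Lambda$, this differential is the map $A\mapsto Aq$. Hence $e\le d$.

By Lemma \ref{tangent}, $Tq\subset(\Lambda+\Lambda')/\Lambda$. The intersection in \eqref{nocommon} therefore lies in $\Lambda^+/\Lambda=0$.

\medskip
\noindent\emph{Step 2. If $i\ge a$ and $f_i>0$, then $f_{i+1}<f_i$.}

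Suppose that $f_{i+1}=f_i$. By Lemma \ref{characters}, $T_{W_i}z=T_{W_i}\Lambda$ for general $z$. The left side depends only on the image of $z$ in $\PP(\Lambda/W_i)$. This projective space has dimension $c-1-i\le d$, and $W_i$ is general, so the projection of $\Phi_\Lambda$ to it is dominant. Consequently
$$T_{W_i}\Lambda=T_{W_i}q\subset Tq\qquad\text{for general }q\in\Phi_\Lambda.$$
By \eqref{nocommon} we get $T_{W_i}=0$, which contradicts $f_i>0$.

\medskip
\noindent\emph{Step 3. We have $a=0$.}

Suppose that $a\ge1$. By (F1), the space $W_{a+1}$ is spanned by $a+1$ points of $\Phi_\Lambda$. By semicontinuity, $\dim Tq\le e$ for every $q\in\Phi_\Lambda$. Lemma \ref{characters} then gives
$$f_0+\dots+f_a\le(a+1)e.$$
If $f_a\ge e$, it follows that $f_0=f_1=e$. By Lemma \ref{characters}, $T\Lambda$ then has dimension $e$, so it equals $Tq$ for general $q\in\Phi_\Lambda$. This contradicts \eqref{nocommon}.

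Hence $f_a\le e-1$, and Step 2 gives $\sum_{i>a}f_i\le\binom{e-1}{2}$. By Step 1 we have $a+1\le c-e$. Therefore
$$\dim T\le(c-e)e+\binom{e-1}{2}=\binom{c-1}{2}+1-\binom{c-1-e}{2},$$
contrary to the hypothesis.

\medskip
\noindent\emph{Step 4. We have $f_0=c-1$ and $f_1=c-2$.}

Now $\Phi_\Lambda=\PP(\Lambda)$, so $f_0=e\le c-1$. If $f_1\le c-3$, Step 2 gives
$$\dim T\le c-1+\binom{c-2}{2}=\binom{c-1}{2}+1,$$
again contrary to the hypothesis. So $f_1\ge c-2\ge1$, and $f_0>f_1$ by Step 2.

\medskip
\noindent\emph{Step 5. The variety $S=S(X)$ is a quadric hypersurface.}

By generic smoothness, a general point $q\in\PP(\Lambda)$ is a smooth point of $S$, and the affine tangent space $\widehat T_qS\subset V$ satisfies
\begin{equation}\label{tangentS}
\widehat T_qS/\Lambda=Tq.
\end{equation}
So $S$ is a hypersurface, of dimension $N=2c-2$. By \eqref{nocommon} it is not a hyperplane.

Let $\mathcal L\subset G(2,V)$ be the irreducible variety of lines contained in members of $X$. It is the image of the bundle over $X$ with fibers $G(2,\Lambda)$. At a general point $(\Lambda,W_2)$, the image of the differential contains $\Hom(W_2,\Lambda/W_2)$, and the quotient is the image of $T$ in $\Hom(W_2,V/\Lambda)$. Hence
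$$\dim\mathcal L=2(c-2)+f_0+f_1=2N-3.$$
So the lines of $\mathcal L$ through a general point $z\in S$ form a variety of pure dimension $N-2$. They sweep out a cone of pure dimension $N-1$ in the tangent hyperplane at $z$. This cone lies on the quadric defined by the second fundamental form of $S$ at $z$, and that form is nonzero because $S$ is not a hyperplane. Each component of the cone is therefore a linear space or an irreducible quadric.

Take $z$ general in $\PP(\Lambda)$. It is then a general point of $S$, and $\PP(\Lambda)$ lies in some component $R\subset S$ of the cone.

Suppose that $R=\PP(\widehat R)$ is linear. Then $\widehat R\subset\widehat T_qS$ for general $q\in\PP(\Lambda)$. By \eqref{nocommon} and \eqref{tangentS}, $\widehat R=\Lambda$. This is impossible, since $\dim\widehat R=2c-2>c$.

So $R$ is an irreducible quadric cone whose vertex contains $z$. A general $\PP^3$ through $z$ meets it in two distinct lines through $z$. Thus the section of $S$ by a general $\PP^3$ is an irreducible surface with two lines through its general point. By (F4), $\deg S=2$.

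\medskip
\noindent\emph{Step 6. The quadric $S$ is smooth, and $c$ is odd.}

A singular point of $S$ lies on every tangent hyperplane. By \eqref{nocommon} and \eqref{tangentS}, it then lies on $\PP(\Lambda)$ for general $\Lambda$. So it equals $p(\Lambda,\Lambda')$ for a general pair, which contradicts $\Lambda^-=\Lambda$. Hence $S$ is smooth.

Since $X$ is irreducible, it lies in one ruling of $S$. Two general members meet in dimension one, so $c$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The first assertion follows from Corollary \ref{contain}. Let $Y\subset G(h,V)$ be a primitive family that is not a point. Then $\delta\ge2$ by Corollary \ref{small}. Put $c=\delta+1$, assume $\dim Y>\binom\delta2+1$, and replace $V$ by the span $E$ of the members of $Y$.

By Lemma \ref{span}, $h\ge c$ and $\dim E-h\ge c$. Apply Lemma \ref{slice}(2) until the members have codimension $c$, and then apply Lemma \ref{slice}(1) until they have dimension $c$. The result is a primitive family $\overline Y\subset G(c,2c)$ of diameter $c-1$, with $\dim\overline Y=\dim Y$. By Proposition \ref{square}, $\delta$ is even and $S(\overline Y)$ is a smooth quadric hypersurface.

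The variety $S(\overline Y)$ arises from $S(Y)$ by general projections followed by general hyperplane sections. Before each projection, the variety has codimension at least $2$, since otherwise it would fill the ambient space from then on. By (F3), $\deg S(Y)=2$. Since $S(Y)$ spans $\PP(E)$, it is a hypersurface by (F2). So no projection was made, and $\dim E=h+c$.

The quadratic form defining $S(Y)$ has rank at least $2c$, because it is nondegenerate on a subspace of dimension $2c$. It vanishes on the members of $Y$, which have codimension $c$. So its rank is exactly $2c$, and every member of $Y$ contains its radical $F$. Since $Y$ is irreducible, the spaces $\PP(H/F)$ lie in one ruling. This proves (2).

A ruling has dimension $\binom{\delta+1}{2}\ge\binom\delta2+1$, which gives the last assertion.
\end{proof}

\section{The Morin problem in Grassmannians}\label{sec:main}
It remains to prove Theorem \ref{main}. We first construct the families that make its bounds sharp.

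\begin{proposition}\label{sharp}
Let $n\ge2k$. Let $Y\subset G(h,V)$ be primitive of diameter $\delta\ge2$, with $h=t+\delta\le k$. Then
$$X=\{\Lambda\in G(k,V)\mid H\subset\Lambda\text{ for some }H\in Y\}$$
is a $t$-incident family of codimension $(t+\delta)m-\dim Y$. It lies in no family of Schubert type. If $\delta\ge3$, it lies in no family of Morin type.
\end{proposition}

\begin{proof}
The variety $X$ is the image of a Grassmann bundle over $Y$, and it is clearly $t$-incident. Take general $H,H'\in Y$ and general $\Lambda\supset H$, $\Lambda'\supset H'$. Since $2k-t\le n$, the sum $\Lambda+\Lambda'$ has dimension $2k-t$. So $\Lambda\cap\Lambda'=H\cap H'$, and $\Lambda^-=H$. A general $\Lambda\in X$ therefore determines $H$, and $\dim X=\dim Y+(k-h)m$.

Suppose that $X$ lies in a family $\Sigma_j(Z)$ as in Definition \ref{types}, with $\varepsilon:=\delta(Z)<\delta$. Here $\varepsilon=0$ for Schubert type and $\varepsilon=2$ for Morin type. The members of $Z$ have dimension $2j-t-\varepsilon$. Choose an irreducible component of
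$$\{(\Lambda,C)\in X\times Z\mid\dim(\Lambda\cap C)\ge j\}$$
that dominates $X$. Take two general points $(\Lambda,C)$ and $(\Lambda',C')$ of it, and put $J=\Lambda\cap C$ and $J'=\Lambda'\cap C'$. Then
$$2j\le\dim(J\cap J')+\dim(J+J')\le\dim(\Lambda\cap\Lambda')+\dim(C+C')\le t+(2j-t).$$
So equality holds throughout, which means that
$$\dim J=j,\qquad J\cap J'=H\cap H',\qquad J+J'=C+C'.$$
Letting $(\Lambda',C')$ vary, we obtain $H=H^-\subset J$. In particular $j\ge h$.

If $j=h$, then $J=H$ and $J'=H'$. So $C\subset H+H'$ for general $H'$, and hence $C\subset H^+=H$. This is impossible, because $\dim C=h+\delta-\varepsilon>h$.

Now let $j>h$, and fix a general $H\in Y$. A general $\Lambda\supset H$ meets some member $C\supset H$ of $Z$ in dimension at least $j$. By \eqref{schubert}, applied in $V/H$, this condition has codimension
$$(j-h)(m-j+t+\varepsilon)\ge1+\varepsilon$$
for each fixed $C$. So the members of $Z$ that contain $H$ form a set of at least this dimension. For $\varepsilon=0$ this is absurd.

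For $\varepsilon=2$ we have $\dim Z\le3$. This forces $j=h+1$ and $t=1$, and every member of $Z$ contains $H$. The members of $Z$ intersect in the space $F$ of Definition \ref{types}, and $\dim F=2j-6=2h-4$. So $F$ contains every member of $Y$. But two general members of $Y$ span a space of dimension $2h-1$. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Y\subset G(h,V)$ and $j$ as in Corollary \ref{contain}. Put $\delta=\delta(Y)$ and $s=t+\delta$. Then $s\le j\le k\le m$ and $h\le2j-s$. By \eqref{schubert},
\begin{equation}\label{estimate}\begin{aligned}
\codim X&\ge j(m-j+s)-\dim Y\\
&=sm+(j-s)(m-j)-\dim Y\\
&\ge(t+\delta)m-\dim Y.
\end{aligned}
\end{equation}
By Corollary \ref{small}, $\delta\ne1$.

Suppose that $\delta=0$. Then $Y$ is a single subspace of dimension at most $2j-t$. Enlarging it to dimension $2j-t$, we see that $X$ lies in a family of Schubert type.

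Suppose that $\delta=2$. By Corollary \ref{small}, $Y$ lies in the preimage of a Morin family in some $E/F$. If $h=2j-t-2$, then $X$ lies in a family of Morin type. Otherwise $h=2j-t-3$, so $\dim E=2j-t<n$. Choose a vector $v\notin E$, and adjoin it to $F$, to $E$ and to every member of $Y$. This brings us back to the case $h=2j-t-2$.

For the remaining estimates, put
$$g(\delta)=(t+\delta)m-\binom{\delta+1}{2}.$$
By \eqref{estimate} and Theorem \ref{structure}, $\codim X\ge g(\delta)$. We have $\delta\le k-t<m$, and $g$ is strictly increasing in this range because $g(\delta)-g(\delta-1)=m-\delta$.

If $\delta\ge2$, then $k\ge t+2$ and $\codim X\ge g(2)=(t+2)m-3$. This proves (1).

Now assume the hypothesis of (2), and suppose that $\delta\ge3$. Then $k\ge t+3$, so $\codim X\le(t+3)m-5$. If $\delta=3$, Theorem \ref{structure} gives $\dim Y\le4$, which contradicts \eqref{estimate}. Hence $\delta\ge4$ and $m\ge k\ge t+4\ge5$, and
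$$(t+3)m-5\ge\codim X\ge g(4)=(t+3)m-5+(m-5).$$
It follows that $m=k=5$, $t=1$, $\delta=4$ and $\dim X=10$. Then $s=j=h=5$, so $X\subset Y$. By Theorem \ref{structure}, $X$ is a ruling of a smooth quadric in $\PP^9$. This proves (2). By Example \ref{spinor} and Proposition \ref{sharp}, this ruling really is an exception.

For sharpness, fix a subspace $F_0\subset V$ of dimension $t-1$.

If $k\ge t+2$, then $V/F_0$ has a subspace of dimension $6$. Place in it a ruling of a smooth quadric, and let $Y$ be the family of preimages in $V$. Then $Y$ is primitive, of diameter $2$ and dimension $3$. Proposition \ref{sharp} gives a $t$-incident family of codimension $(t+2)m-3$ that lies in no family of Schubert type.

If $k\ge t+3$, then $V/F_0$ has a subspace of dimension $8$, and we use the family in $G(4,8)$ from Example \ref{tensor} instead. Proposition \ref{sharp} gives a $t$-incident family of codimension $(t+3)m-4$ that lies in no family of either type.
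\end{proof}

\end{document}
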